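# Unending real-spectrum jumps in non-Hermitian off-diagonal disordered lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent simulations showed that a beam launched into a chain with random nonreciprocal couplings can jump to a distant region although the spectrum is real. We derive the long-distance laws of this effect, with proofs. On an infinite chain the beam has no final localization center. Its participation ratio stays of order one, while its position, on the scale $\ln^2 z$, converges to a self-similar pure jump process built from two Brownian motions. The optical power grows as $z^{\alpha}$ with a positive random exponent. For independent, identically distributed forward and backward couplings, the limit law of $\alpha$ does not depend on the disorder strength and has a tail of order $e^{-\pi\alpha/4}$. Almost every such lattice obeys $\limsup_{z\to\infty}\ln\mathcal P(z)/(\ln z\,\ln\ln\ln z)=4/\pi$.

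## I. INTRODUCTION

Chains with random couplings are a classic exception to the usual picture of Anderson localization [1]. Their chiral symmetry makes both the density of states and the localization length diverge at the band center [2], and these singularities have been established rigorously [3,4]. The associated transport was predicted to be logarithmically slow [5], in analogy with Sinai's random walk [6]. For the Hermitian chain, a logarithmic lower bound on disorder-averaged moments was proved recently [7].

Non-Hermitian lattices have further transport mechanisms. With random gain and loss, a beam jumps between localized modes of different growth rates [8]. Nonreciprocal couplings instead act as an imaginary gauge field [9]. A random field of zero mean on an otherwise clean chain produces erratic skin localization [10]. The dynamics of that model reduces to Bessel functions, and the beam follows the maximum of a random walk inside a ballistic light cone, as confirmed experimentally [11]. Quasiperiodic and Liouvillian versions have also been studied [12].

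Kokkinakis, Komis, Makris, and Economou [13] considered independent random couplings in the two directions, so that the band-center singularity and the random gauge field occur together. For finite chains they derived the real spectrum and a conserved pseudopower, and they found numerically that the beam can jump to remote localization centers. They suggested the thermodynamic limit as a subject for further study. To our knowledge, no law is known for the range of these jumps, their recurrence, or the accompanying amplification.

Here we obtain these laws for every disorder strength considered in Ref. [13], and for a wider class of correlated couplings. Section II presents the results, and the appendices contain the proofs.

## II. ONE-DIMENSIONAL LATTICES WITH RANDOM NONRECIPROCAL COUPLINGS

### A. Lattice and Brownian models

We consider waveguides $n\in\mathbb Z$ with the Hamiltonian

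$$
H=\sum_n\big(t_{L,n}|n\rangle\langle n+1|+t_{R,n}|n+1\rangle\langle n|\big),\tag{1}
$$

and the single-channel excitation $\psi(z)=e^{izH}|0\rangle$. Write $t_{R,n}=\tau_ne^{h_n}$ and $t_{L,n}=\tau_ne^{-h_n}$. Different bonds are independent and identically distributed, and we assume the following.

- **(H1)** The couplings are positive and bounded, and some negative power of each has finite mean.
- **(H2)** $\mathbb Eh_n=0$ and $\sigma_X^2\equiv\operatorname{Var}h_n>0$.
- **(H3)** Multiplying both couplings of a bond by $e^u$ changes their joint law by at most $C|u|$ in total variation.

By (H3), $\sigma_V^2\equiv\operatorname{Var}\ln\tau_n>0$. We set $r=\sigma_X/\sigma_V$ and choose the unit of $z$ so that $\mathbb E\ln\tau_n=0$.

In the *real non-Hermitian model* of Ref. [13], the two couplings are independent and uniform on $[1-W/2,1+W/2]$. It satisfies (H1)–(H3) for all $0<W\le2$, and it has $r=1$.

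The disorder defines two random walks, with $X_0=V_0=0$:

$$
X_{n+1}-X_n=h_n,\qquad V_{n+1}-V_n=(-1)^n\ln\tau_n.\tag{2}
$$

The gauge transformation [9,13] gives $\psi_n=e^{X_n}\phi_n$, where $\phi$ evolves under the Hermitian chain $\tilde H$ with couplings $\tau_n$.

The two-step increments of $(X_n,V_n)$ are independent, identically distributed, centered vectors with uncorrelated components and exponential moments. By the strong approximation theorem [14], they can be realized together with *independent* two-sided Brownian motions $X(x)$ and $V(x)$, of variances $\sigma_X^2|x|$ and $\sigma_V^2|x|$, so that almost surely

$$
|X_n-X(n)|+|V_n-V(n)|=O(\ln|n|).\tag{3}
$$

For $b>0$ define

$$
\mathcal E_b(x,y)=\max_s\Big[\int_x^y s\,dV-b\,\#(s)\Big].\tag{4}
$$

Here $s=\pm1$ is a piecewise constant spin and $\#(s)$ is its number of flips, which may also occur at the endpoints. Superscripts prescribe the initial and final spins, and $\bullet$ denotes a free spin. Equation (4) is the ground-state problem of a random-field Ising chain, whose Brownian description is well known [15].

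For $x\ge0$ let

$$
F_b(x)=X(x)-b+\lim_{L\to\infty}\big[\mathcal E_b^{\bullet+}(-L,0)+\mathcal E_b(x,L)-\mathcal E_b(-L,L)\big].\tag{5}
$$

For $x\le0$, replace the first two terms in the bracket by $\mathcal E_b(-L,x)+\mathcal E_b^{-\bullet}(0,L)$. Both values are admitted at $x=0$. Finally, set

$$
M(\lambda)=\sup_{0<b\le\lambda}\ \sup_{x\in\mathbb R}F_b(x),\tag{6}
$$

and let $\xi(\lambda)$ be the maximizing $x$. Appendix B shows that these objects are well defined.

### B. Spectral properties

Let $G_n(\zeta)=\langle n|(\zeta-\tilde H_{[-N,N]})^{-1}|0\rangle$ be the Green function of the open section $[-N,N]$, and let $E_j$ be its eigenvalues. Call $\zeta$ *regular* if $0<|\zeta|\le4\sup\tau$ and $|\zeta-E_j|\ge N^{-11}|\zeta|$ for all $j$.

Throughout, $c$ and $C$ are positive deterministic constants. In almost sure statements, thresholds and constants in $O(\cdot)$ may depend on the realization.

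The first estimate bounds the decay at all energies simultaneously. It is proved in Appendix A.

**Proposition 1.** *Almost surely, for all large $N$, the logarithms of the positive eigenvalues are more than $N^{-10}$ apart. Moreover, for $|n|\le N$, $b\ge1$, and regular $\zeta$ with $|\zeta|\ge e^{-b}$,*

$$
|\zeta G_n(\zeta)|\le\exp\big(-c|n|/b+\sqrt{|n|+1}\,\ln^3N\big).\tag{7}
$$

Near the band center we need sharp information. For large $\lambda$ put

$$
N=\lceil\lambda^{2.1}\rceil,\qquad b_0=\lambda^{0.7},\qquad R_n(b)=e^{X_n-b}|G_n(ie^{-b})|.\tag{8}
$$

The quantity $R_n(b)$ is the modulus of the field at site $n$ averaged with an exponential weight over a distance $e^b$. Appendix C identifies its logarithm with $F_b$.

**Proposition 2.** *Almost surely, for all large $\lambda$:*

*(i) The number of eigenvalues with $|E_j|\le e^{-2b_0/3}$ is $O(\lambda^{0.71})$.*

*(ii) Let $b_0/2\le b\le\lambda$. For $|n|\le N/2$ one has $\ln R_n(b)\le F_b(n)+O(\lambda^{0.71})$. For each real $|x|\le N/4$, some site with $|n-x|\le2$ has $\ln R_n(b)\ge F_b(x)-O(\lambda^{0.71})$.*

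*(iii) For regular $\zeta$ with $|\zeta|\le2e^{-b_0}$, one has $|G_n(\zeta)|\le e^{\lambda^{0.72}}|G_n(i|\zeta|)|$.*

### C. Propagation dynamics

Let $\mathcal P(z)=\sum_n|\psi_n|^2$ be the optical power. Let $\langle n\rangle_z$ and $\Delta n_z$ be the mean and standard deviation of the normalized intensity $|\psi_n|^2/\mathcal P$. Our main result, proved in Appendix D, is that problem (6) determines these quantities.

**Theorem 1.** *Assume (H1)–(H3), and let $\lambda=\ln z\to\infty$.*

*(a) Almost surely, for all large $z$,*

$$
\Big|\ln\max_{0\le z'\le z}\mathcal P(z')-2M(\lambda)\Big|\le\lambda^{3/4}.\tag{9}
$$

*(b) With probability tending to one, $|\ln\mathcal P(z)-2M(\lambda)|\le\lambda^{3/4}$.*

*(c) In probability, $[\langle n\rangle_z-\xi(\lambda)]/\lambda^2\to0$ and $\Delta n_z/\lambda^2\to0$.*

*(d) The participation ratio of the beam stays of order one:*

$$
\lim_{K\to\infty}\limsup_{z\to\infty}\ \mathbb P\Big(\frac{\mathcal P(z)^2}{\sum_n|\psi_n(z)|^4}>K\Big)=0.\tag{10}
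$$

None of these statements involves an average over $z$. The next theorem, proved in Appendix B, describes the limit in terms of the constant

$$
\kappa=\frac2r\arctan\frac1r.\tag{11}
$$

**Theorem 2.**

*(a) For each $a>0$, the process $\lambda\mapsto(M(a\lambda)/a,\ \xi(a\lambda)/a^2)$ has the same law as $(M,\xi)$. The law of $(M,\sigma_V^2\xi)$ depends only on $r$.*

*(b) Almost surely, $M>0$ and $\xi\ne0$. On every compact subinterval of $(0,\infty)$, $\xi$ is a step function with finitely many jumps, and $M$ is continuous and piecewise linear with integer slopes. As $\lambda\to\infty$, $\xi$ changes sign infinitely often.*

*(c) For $y\ge0$, one has $ce^{-\kappa y}\le\mathbb P(M(1)>y)\le Ce^{-\kappa y}$.*

*(d) Almost surely, $\limsup_{\lambda\to\infty}M(\lambda)/(\lambda\ln\ln\lambda)=1/\kappa$.*

Together the theorems give the convergence in law

$$
\Big(\frac{\ln\mathcal P(z^a)}{\ln z},\ \frac{\langle n\rangle_{z^a}}{\ln^2z}\Big)\Longrightarrow\big(2M(a),\ \xi(a)\big),\tag{12}
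$$

jointly for any finite set of values $a>0$. On the logarithmic scale the beam therefore rests, jumps, and rests again, and it crosses the launch site infinitely often.

For the model of Ref. [13] we have $\kappa=\pi/2$. The limiting growth exponent $\alpha=2M(1)$ of the power is positive, has the same law for every $W\in(0,2]$, and satisfies

$$
ce^{-\pi y/4}\le\mathbb P(\alpha>y)\le Ce^{-\pi y/4}.\tag{13}
$$

A locally bounded function and its running maximum have the same nonnegative upper limit after division by an increasing divergent function. Theorems 1(a) and 2(d) thus give, almost surely,

$$
\boxed{\ \limsup_{z\to\infty}\frac{\ln\mathcal P(z)}{\ln z\,\ln\ln\ln z}=\frac4\pi\ }\tag{14}
$$

For general $r$ the constant is $r/\arctan(1/r)$.

Since $|\psi_n|\le e^{X_n}$ for all $z$, unbounded power means that the fraction of light in any fixed finite region has lower limit zero. Almost no infinite lattice has an asymptotic localization center.

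## III. DISCUSSION AND CONCLUSIONS

The jumps come from a balance of two effects. Over $n$ sites, the gauge field can amplify the wave by a factor $e^{O(\sqrt n)}$. Modes at energy $e^{-b}$ attenuate it roughly by $e^{-n/b}$, and they are resolved once $\ln z$ exceeds $b$. The effects are comparable at $n\sim b^2$, where both exponents are of order $b$. Each new scale of $\ln z$ therefore offers new candidates for the dominant peak.

This regime differs from the ballistic erratic-skin dynamics of Ref. [11], in which $\tau_n$ is constant. Arbitrarily weak randomness of $\tau_n$ satisfying (H3) changes the asymptotic range from $z$ to $\ln^2z$.

The infinite-chain operator need not have a real $\ell^2$ spectrum, because the gauge transformation is unbounded. However, Appendix D shows that up to distance $z$ the field is reproduced by an open section of about $2(\ln z)^{2.1}$ sites, whose spectrum is exactly real.

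Our results are asymptotic, and we have not estimated the distance at which they become accurate. Closed forms for the laws of $M(1)$ and $\xi(1)$ remain open. The complex and two-dimensional models of Ref. [13] are not covered, since they have no Hermitian gauge.

## Appendix A: Spectral estimates in finite lattices

For an interval $I$, let $\mathcal N_I(E)$ count the eigenvalues of $\tilde H_I$ not exceeding $E$. Changing or cutting one bond changes this count by at most one. Cutting a long chain into copies of $I$ therefore gives

$$
|\mathbb E\mathcal N_I(E)-|I|k(E)|\le1,\tag{A1}
$$

where $k$ is the integrated density of states.

*a. Level spacing.* Let $J$ be an interval of length $\delta\le1$. Multiplying all couplings in $I$ by $e^u$ shifts each $\ln E_j$ by $u$, at a cost $C|I||u|$ in total variation. Averaging over $0\le u\le\sqrt\delta$ yields

$$
\mathbb P(\tilde H_I\text{ has an eigenvalue in }e^J)\le C|I|\sqrt\delta.\tag{A2}
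$$

We deduce a spacing bound by producing two independent resonant intervals, in the spirit of Klopp [16]. Suppose that $0<E<E'\le e^\delta E$ are eigenvalues of $[-N,N]$. By interlacing, deleting any one site leaves an eigenvalue in $[E,E']$.

Let $p$ be the largest site for which $[p+1,N]$ has an eigenvalue in $[E,E']$. Deleting $p+1$ shows that $[-N,p]$ has one too. For each fixed $p$ these two sections are independent. Summing (A2) over $p$ and over the eigenvalues of one section bounds the probability by $CN^3\sqrt\delta$. For $\delta=N^{-10}$ this is summable, and the Borel–Cantelli lemma proves the first claim of Proposition 1.

*b. Lyapunov exponent.* We use three known results.

1. The Thouless formula [17] identifies $\gamma(\zeta)=\int\ln|\zeta-E|\,dk(E)$ with the nonnegative Lyapunov exponent.
2. Furstenberg's theorem [17] gives a positive exponent for i.i.d. matrices in $SL_2(\mathbb R)$ with integrable log-norm, if they generate a noncompact group with no finite invariant set of directions.
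3. Dyson's law, proved in Ref. [3] whenever $\sigma_V<\infty$, states that $k(e^{-b})-k(-e^{-b})\sim\sigma_V^2/b^2$ as $b\to\infty$.

The transfer matrix is

$$
T(\tau)=\begin{pmatrix}E/\tau&-1/\tau\\ \tau&0\end{pmatrix}.
$$

Since $T(\tau)T(\tau')^{-1}=\operatorname{diag}(\tau'/\tau,\tau/\tau')$, the group is noncompact, and a finite invariant set could contain only the two axes. For real $E\ne0$, $T$ maps the second axis to the first, and the first to neither. Hence $\gamma(E)>0$.

Equations (A1) and (A2), with $|I|\approx\delta^{-1/4}$, show that $dk$ gives mass at most $C\delta^{1/4}$ to $e^J$. In particular, $\gamma$ is continuous away from zero.

Now let $E=e^{-b}$ with $b$ large. Chiral symmetry gives $\gamma(\zeta)=\int_0^\infty\ln|\zeta^2-y^2|\,dk(y)$. By Dyson's law,

$$
\gamma(iE)\ge\gamma(iE)-\gamma(0)\ge2\int_0^E\ln(E/y)\,dk(y)\ge c/b.
$$

On the other hand,

$$
\gamma(iE)-\gamma(E)=\int_0^\infty\ln\coth|\ln(y/E)|\,dk(y)\le C\,\frac{\ln b}{b^2}.
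$$

For this inequality, use the Hölder bound where $|\ln(y/E)|\le b^{-8}$ and Dyson's law where $b^{-8}<|\ln(y/E)|\le b/2$. Elsewhere the integrand is $O(e^{-b})$.

Since $|\zeta^2-y^2|\ge\big||\zeta|^2-y^2\big|$, we conclude that

$$
\gamma(\zeta)\ge\gamma(|\zeta|)\ge c/b\qquad\text{for }b\ge1,\quad e^{-b}\le|\zeta|\le8\sup\tau.\tag{A3}
$$

For couplings bounded away from zero, the precise band-center asymptotics is given in Ref. [4].

*c. Concentration.* Put $Z_I(\eta)=|\det(i\eta-\tilde H_I)|$ for $\eta>0$. The recursion $Z_{[p,q+1]}=\eta Z_{[p,q]}+\tau_q^2Z_{[p,q-1]}$ expresses $Z_I$ as a sum over sets of disjoint bonds (dimers). Each dimer has weight $\tau^2$, and each uncovered site has weight $\eta$.

Let $w_n=\sqrt{n+1}\,\ln(n+2)$. Almost surely, uniformly in $n\ge0$, $E\in\mathbb R$, and $e^{-\sqrt n}\le\eta\le8\sup\tau$,

$$
\begin{aligned}
|X_n|+\Big|\sum_{j=0}^{n-1}\ln\tau_j\Big|&=O(w_n),\\
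\mathcal N_{[0,n]}(E)-(n+1)k(E)&=O(w_n),\\
\ln Z_{[0,n]}(\eta)-(n+1)\gamma(i\eta)&=O(w_n).
\end{aligned}\tag{A4}
$$

To see this, note that the mean of the second line is $O(1)$ by (A1). Integration by parts then bounds the mean of the third by $C(1+|\ln\eta|)$.

The dimer expansion shows that $\ln Z_I$ is 2-Lipschitz in each $\ln\tau_j$. Revealing the bonds one at a time therefore produces, for every quantity in (A4), martingale differences with uniformly bounded conditional exponential moments. A deviation $w_n$ from the mean has probability at most $Ce^{-c\ln^2n}$.

Apply Borel–Cantelli on grids of polynomial size in $E$ and $\ln\eta$. Monotonicity interpolates between quantiles of $k$. Both terms of the third line are $(n+1)$-Lipschitz in $\ln\eta$, which gives the other interpolation. This proves (A4). The same estimates hold to the left of the origin.

*d. Decay of the Green function.* Take $n\ge0$ and $\operatorname{Im}\zeta\ge0$, the other cases being symmetric. If $|\zeta|<e^{-\sqrt n}$, then $b\ge\sqrt n$, and (7) follows from $|\zeta G_n|\le N^{11}$. Otherwise use Cramer's rule:

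$$
G_n(\zeta)=\Big(\prod_{j=0}^{n-1}\tau_j\Big)\frac{\det(\zeta-\tilde H_{[-N,-1]})\,\det(\zeta-\tilde H_{[n+1,N]})}{\det(\zeta-\tilde H_{[-N,N]})}.\tag{A5}
$$

Set $\zeta_1=\zeta+iN^{-12}|\zeta|$ and $\eta=|\zeta_1|$. Passing from $\zeta$ to $\zeta_1$ increases the modulus of each linear factor in the numerator. It multiplies each one in the denominator by at most $1+1/N$. Thus $|G_n(\zeta)|\le e^3|G_n(\zeta_1)|$.

The function $\nu=\mathcal N_{[-N,N]}-\mathcal N_{[-N,-1]}-\mathcal N_{[n+1,N]}$ differs from $\mathcal N_{[0,n]}$ by at most two. The function $f(E)=\ln|\zeta_1-E|-\ln|i\eta-E|$ has at most two turning points and is $O(\ln N)$, so its total variation is $O(\ln N)$. Integration by parts and (A4) give

$$
\ln\Big|\frac{G_n(\zeta_1)}{G_n(i\eta)}\Big|=-\int f\,d\nu=-(n+1)[\gamma(\zeta_1)-\gamma(i\eta)]+O(w_n\ln N).
$$

Positivity of the dimer weights gives $Z_{[-N,N]}\ge Z_{[-N,-1]}Z_{[0,n]}Z_{[n+1,N]}$. Hence

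$$
\ln|G_n(i\eta)|\le-(n+1)\gamma(i\eta)+O(w_n).
$$

Adding these relations and using (A3) proves (7). ∎

## Appendix B: Properties of the Brownian model

*a. Reflection and existence of the limit.* In a maximizer of (4), $V$ changes by at least $b$ between consecutive flips, since otherwise removing both would increase the value. The number of flips is therefore bounded on compact intervals, uniformly for $b$ bounded away from zero. In particular, $\mathcal E_b$ is continuous in the endpoints and piecewise linear in $b$ with integer slopes.

Fix a left endpoint $y$ with any boundary condition. Let $e^\pm(x)$ be the value of (4) on $[y,x]$ with final spin $\pm$, so that $|e^+-e^-|\le b$. Decomposing at the last flip shows that $K^\pm=e^\pm\mp V$ obeys

$$
K^\pm(x)=\max\Big\{K^\pm(y),\ \max_{y\le u\le x}\,[e^\mp(u)-b\mp V(u)]\Big\}.
$$

Thus $K^\pm$ is nondecreasing and grows only when $e^\pm=e^\mp-b$. With $D=(e^+-e^-)/2$ and $\mu=(e^++e^-)/2$, we get

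$$
dD=dV-\operatorname{sgn}(D)\,d\mu,\qquad|D|\le b/2,\tag{B1}
$$

where $\mu$ grows only when $|D|=b/2$. So $D$ is $V$ reflected in $[-b/2,b/2]$.

Reflected paths with different initial values remain ordered. They have merged once the oscillation of $V$ reaches $b$, because all of them are then pushed to the same boundary. From that point on, changing the left endpoint or its spin adds one common constant to $e^+$ and $e^-$, and this constant cancels in (5). The right end is treated in the same way.

Consequently, if $V$ oscillates by at least $b$ on both $[-L,-L']$ and $[L',L]$, the bracket in (5) already equals its limit for $|x|\le L'$. This holds for any prescribed spins at $\pm L$. We call this property *stabilization*.

*b. Tail of the maximum.* Split $[-L,L]$ at $0$ and $x\ge0$. Gluing two configurations, or prescribing one spin, costs at most $b$. This gives $F_b(0)\le0$ and

$$
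-2b\le F_b(x)-Y_b(x)\le b,\qquad Y_b(x)\equiv X(x)-\mathcal E_b(0,x).\tag{B2}
$$

The same holds for $x\le0$ with $\mathcal E_b(x,0)$. Because $Y_b$ is nondecreasing in $b$,

$$
\big|M(\lambda)-\sup_xY_\lambda(x)\big|\le2\lambda.\tag{B3}
$$

Divide the half-line into equal blocks whose increments satisfy $\mathbb E|\Delta V|=2$. Choosing the favorable spin on each block gives $\mathcal E_1(0,x)\ge\sum(|\Delta V|-1)$, summed over complete blocks. Chernoff's bound and the Gaussian maximal inequality for $X$ then yield

$$
\mathbb P\big(Y_1(x)>-c|x|\text{ for some }|x|\ge y\big)\le Ce^{-cy}.\tag{B4}
$$

Now start (B1) at zero with a free spin and $b=1$. Then $D(0)=\mu(0)=0$ and $\mathcal E_1(0,x)=\mu+|D|$. Consider

$$
U(x)=e^{\kappa[X(x)-\mu(x)]}\cos[\kappa rD(x)].\tag{B5}
$$

In Itô's formula the second-order terms cancel, since $\sigma_X^2=r^2\sigma_V^2$. The coefficient of $d\mu$ is proportional to $r\sin(\kappa r/2)-\cos(\kappa r/2)$, which vanishes by (11). Thus $U$ is a continuous local martingale with $U(0)=1$.

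Since $\kappa r/2<\pi/2$, $U$ is positive and $|\kappa^{-1}\ln U-Y_1|\le C$. By (B4), $U(x)\to0$. Optional stopping gives $\mathbb P(\sup U\ge u)=1/u$ for $u\ge1$.

The negative half-line supplies an independent copy. By (B3), $M(1)$ lies within a deterministic constant of the larger of two independent exponential variables of rate $\kappa$. This proves Theorem 2(c).

*c. Positivity, uniqueness, and jumps.* Brownian scaling gives $F_{ab}(a^2x)\overset{d}{=}aF_b(x)$ jointly in $b$ and $x$, and rescaling $x$ removes $\sigma_V$. This proves Theorem 2(a) once $\xi$ is shown to be well defined.

Brownian scaling is ergodic, and $\mathbb P(M(1)>0)>0$. Hence $M(2^{-j})>0$ for infinitely many $j$, so $M>0$ everywhere by monotonicity. Scaling and monotonicity also give $M(0^+)=0$. No maximizer can be at $x=0$, since $F_b(0)\le0$.

If a function $g(x)$ is determined by $V$, then $X+g$ almost surely has at most one maximizer. Indeed, condition on $V$ and take two disjoint closed rational intervals. The difference of the suprema over them is the increment of $X$ across the gap plus an independent variable, so it is almost surely nonzero. This applies to $\sup_{b\le\lambda}F_b$ for each fixed $\lambda$.

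Fix $0<\lambda_1<\lambda_2$ and choose $\beta>0$ with $M(\beta)<M(\lambda_1)$. By (B2) and (B4), for $\lambda\in[\lambda_1,\lambda_2]$ problem (6) can be restricted to $\beta\le b\le\lambda$ and $|x|\le L'$, with $L'$ a random integer. Choose an integer $L$ for which stabilization holds. On $[0,L']$,

$$
F_b(x)=\max_{j\le j_0}\,[X(x)+Q_j(x)-jb]+g_+(b).
$$

Here $j_0$ is finite, $Q_j(x)$ is the largest value of $\int_x^Ls\,dV$ with $j$ flips, and $g_+$ is continuous with finitely many linear pieces of integer slope. A similar formula holds on $[-L',0]$.

Each continuous function $X+Q_j$ has a unique maximizer, simultaneously for all integers $j$, $L'$, and $L$. Hence the supremum in (6) is attained. Moreover, $M$ is the maximum of finitely many piecewise linear functions of $\lambda$ with integer slopes, each attached to one point $x$.

The set of functions attaining this maximum is constant between finitely many values of $\lambda$. Uniqueness at rational $\lambda$ forces their attached points to coincide. So $\xi$ is a step function, which we take to be right-continuous.

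Finally, the sequence $4^{-j}\xi(2^j)$ is stationary, ergodic, nonzero, and symmetric in law under $x\to-x$. It takes both signs infinitely often. This proves Theorem 2(b).

*d. Iterated logarithm.* For $q>1$ and $\lambda_j=q^j$, part (c) of the theorem gives

$$
\mathbb P\big(M(\lambda_j)>(1+\varepsilon)\kappa^{-1}\lambda_j\ln\ln\lambda_j\big)=O(j^{-1-\varepsilon}).
$$

Borel–Cantelli and monotonicity prove the upper bound on letting $q\downarrow1$ and $\varepsilon\downarrow0$.

For the lower bound take $\lambda_j=(j!)^2$ and $x_j=j\lambda_j^2$. The events

$$
\max_{x_{j-1}\le x\le x_j}\big[X(x)-X(x_{j-1})-\mathcal E_{\lambda_j}(x_{j-1},x)\big]\ge\kappa^{-1}\lambda_j\ln j
$$

are independent. By paragraph b, their probabilities are at least $c/j-Ce^{-cj}$, so infinitely many of them occur.

Since $x_{j-1}\le\lambda_j^2/j^3$, eventually $|X|$ and $|V|$ are at most $\lambda_j/4$ on $[0,x_{j-1}]$. Then $\mathcal E_{\lambda_j}(0,x_{j-1})\le\lambda_j/2$. Subadditivity of $\mathcal E$ and (B3) give $M(\lambda_j)\ge\lambda_j(\kappa^{-1}\ln j-3)$ infinitely often. As $\ln\ln\lambda_j\sim\ln j$, Theorem 2(d) follows. ∎

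## Appendix C: Green function near the band center

*a. From dimers to spins.* Let $[p,q]\subset[-N,N]$ have at least $N/4$ sites, and put $\hat Z_{[p,q]}=Z_{[p,q]}/\prod_{j=p-1}^q\tau_j$. Give bond $j$ the spin $s_j=(-1)^j$ if it is a dimer, and $s_j=-(-1)^j$ otherwise. Uncovered sites are then exactly the flips, and

$$
\hat Z_{[p,q]}(e^{-b})=\sum_s\exp\Big[\sum_{j=p-1}^qs_j(V_{j+1}-V_j)-b\,\#(s)\Big].\tag{C1}
$$

The end spins are $s'=(-1)^p$ and $s''=(-1)^{q+1}$. The only other constraint is that flips from $+$ to $-$ occur at even sites, and flips from $-$ to $+$ at odd sites.

Almost surely, $|V(x)-V(y)|\le C\sqrt{(1+|x-y|)\ln N}$ on $[-2N,2N]$ for large $N$, and likewise for $X$. For $b\ge b_0/4$, consecutive flips of a maximizer of (4) are therefore at least $cb_0^2/\ln N$ apart. There are $O(\lambda^{0.7}\ln\lambda)$ of them, and this number also bounds the Lipschitz constant of $\mathcal E_b$ in $b$.

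For a lower bound on (C1), move each flip of a maximizer to the nearest allowed site. By (3), each flip and each endpoint costs $O(\ln N)$.

For an upper bound, use (3) in every term of (C1), together with $\sum_sN^{-\#(s)}\le(1+1/N)^{2N+1}\le e^3$. This gives

$$
\ln\hat Z_{[p,q]}(e^{-b})\le\mathcal E^{s's''}_{b-O(\ln N)}(p-1,q+1)+O(\ln N).
$$

Combining the two bounds, uniformly for $b\ge b_0/2$,

$$
\ln\hat Z_{[p,q]}(e^{-b})=\mathcal E_b^{s's''}(p-1,q+1)+O(\lambda^{0.71}).\tag{C2}
$$

*b. Proof of Proposition 2.* The derivative

$$
\frac{\partial\ln Z_{[-N,N]}}{\partial\ln\eta}=\sum_j\frac{\eta^2}{\eta^2+E_j^2}
$$

is at least half the number of eigenvalues in $[-\eta,\eta]$. Integrate over $-2b_0/3\le\ln\eta\le1-2b_0/3$. Equation (C2) and the Lipschitz bound then give (i).

For $0\le n\le N/2$, Eq. (A5) reads

$$
R_n(b)=e^{X_n-b}\,\frac{\hat Z_{[-N,-1]}\,\hat Z_{[n+1,N]}}{\hat Z_{[-N,N]}}.
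$$

The probability that $V$ oscillates by less than $\lambda$ on $[N/2,N]$ is at most $Ce^{-cN/\lambda^2}$, which is summable over $N$. The same holds on the left. So stabilization eventually holds for all $b\le\lambda$ and $|x|\le N/2$.

Substituting (C2) now gives (5) up to $O(\lambda^{0.71})$, except that the spin at $x=n$ is prescribed to be $(-1)^{n+1}$. Freeing this spin gives the upper bound in (ii).

For the lower bound, choose $n\ge0$ within distance two of $x$, with the parity that matches the optimal spin at $x$. Moving the endpoint affects at most one flip and costs $O(\ln N)$. Negative sites are treated symmetrically.

For (iii), put $\eta=|\zeta|$. Pairing the eigenvalues $\pm E$ shows that $|\det(\zeta-\tilde H_I)|\le Z_I(\eta)$. Equation (A5) therefore gives

$$
|G_n(\zeta)|\le|G_n(i\eta)|\prod_{E_j>0}\frac{\eta^2+E_j^2}{|\zeta^2-E_j^2|}.
$$

By regularity, each of the $O(\lambda^{0.71})$ factors with $E_j\le e^{-2b_0/3}$ is at most $N^{C}$. The remaining factors have product $1+o(1)$. This proves (iii). ∎

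## Appendix D: Propagation over long distances

*a. Reduction to a finite section.* A superscript $(L)$ denotes evolution on $[-L,L]$. Choose $\rho\in[1/z,e/z]$ whose logarithm is at least $1/(4L)$ away from those of all $L$ positive eigenvalues. Then

$$
\phi_n^{(L)}(z')=\oint_{|\zeta|=\rho}e^{i\zeta z'}G_n(\zeta)\frac{d\zeta}{2\pi i}+\sum_{|E_j|>\rho}e^{iE_jz'}\operatorname*{Res}_{E_j}G_n.\tag{D1}
$$

Estimate each residue on a circle of radius $2L^{-11}|E_j|$. By the spacing bound, all the circles consist of regular points with $|\zeta|\ge1/z$. For $0\le z'\le z$, each term is at most $C\sup|\zeta G_n|$ over its circle. Proposition 1 gives

$$
|\phi_n^{(L)}(z')|\le CL\exp\big(-c|n|/\lambda+\sqrt{|n|+1}\,\ln^3L\big).\tag{D2}
$$

For every $L\ge N=\lceil\lambda^{2.1}\rceil$, Duhamel's formula and unitarity now imply

$$
\|\phi(z')-\phi^{(L)}(z')\|\le Cz\max_{z''\le z,\ \pm}|\phi^{(L)}_{\pm L}(z'')|\le e^{-cL/\lambda}.
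$$

Use $L=N$ for the sites $|n|\le N$ and $L=|n|-1$ for the others. By (A4), the factors $e^{X_n}$ do not affect this decay. Hence, for $z'\le z$, both $\psi-\psi^{(N)}$ and the part of $\psi^{(N)}$ on $|n|>N/2$ have norm at most $e^{-\lambda}$. This remains true with the weight $1+n^2$.

*b. Upper bound.* Let $\psi^{\rm high}$ be the contribution to $\psi^{(N)}$ of the eigenvalues $|E_j|>e^{-b_0}$, and let $\psi^{\rm low}$ be the rest. Apply (7) with $b=b_0+1$, multiply by $e^{X_n}$, and maximize over $n$. For all $z'$,

$$
|\psi_n^{\rm high}|+|\partial_{z'}\psi_n^{\rm high}|\le e^{Cb_0\ln^6N}\le e^{\lambda^{0.71}}.\tag{D3}
$$

On the remaining circles in (D1), apply Proposition 2(iii) and then (ii). A derivative in $z'$ adds a factor of order $|\zeta|=e^{-b}$. Thus, for $z'\le z$, $|n|\le N/2$, and $l=0,1$,

$$
\ln|\partial_{z'}^{\,l}\psi_n^{(N)}(z')|\le\max\Big\{0,\ \sup_{b\le\lambda}[F_b(n)-lb]\Big\}+\lambda^{0.73}.\tag{D4}
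$$

This proves the upper bounds in Theorem 1(a) and (b).

*c. Lower bound.* If $M(\lambda)<\lambda^{0.73}$, the lower bound in (9) follows from $\mathcal P(0)=1$. Assume therefore that $M(\lambda)\ge\lambda^{0.73}$.

Theorem 2(d) gives $M(b_0)<\lambda^{0.71}$, so a maximizer of (6) has $b\ge b_0$. It eventually has $|x|\le N/4$, by (B2), (B4), and Borel–Cantelli along integer $\lambda$. Proposition 2(ii) then supplies a site $n$ such that, with $\eta=e^{-b}\ge1/z$,

$$
\Big|\eta\int_0^\infty e^{-\eta z'}\psi_n^{(N)}(z')\,dz'\Big|=R_n(b)\ge e^{M(\lambda)-O(\lambda^{0.71})}.
$$

The range $z'>z\lambda^2$ contributes less than one, because $|\psi_n^{(N)}|\le e^{X_n}\le e^{\lambda^{1.1}}$. Together with (D3), this shows that $|\psi_n^{\rm low}|$ reaches $e^{M(\lambda)-O(\lambda^{0.71})}$ somewhere in $J=[0,z\lambda^2]$.

To control destructive interference we use the Turán–Nazarov inequality [18]. If $p$ is a linear combination of $m$ exponentials $e^{iEz'}$ with real frequencies, and $S\subset J$ has positive measure, then

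$$
\sup_J|p|\le\big(C|J|/|S|\big)^{m-1}\sup_S|p|,
$$

with an absolute constant $C$. For $p=\psi_n^{\rm low}$, Proposition 2(i) gives $m=O(\lambda^{0.71})$. Consequently,

$$
|\psi_n^{\rm low}(z')|\ge e^{M(\lambda)-\lambda^{0.72}}\tag{D5}
$$

on $J$, outside a set of measure at most $z\lambda^{-4}$. This bound dominates (D3), and Theorem 1(a) follows.

*d. A prescribed distance.* Hold $N$ and $\lambda$ fixed. Let $\mathcal B$ be the set of $z'\le z$ for which

$$
\mathcal P^{(N)}(z')<e^{-\lambda^{0.74}}\max_{z''\le z'}\mathcal P^{(N)}(z'').
$$

Since $M(\lambda)\overset d=\lambda M(1)$ and $M(1)>0$, the assumption of paragraph c holds with probability tending to one. Equations (D4) and (D5) then give $|\mathcal B|\le z\lambda^{-4}$.

Multiplying all couplings of the section by $e^{-u}$ turns the event $z\in\mathcal B$ into the event $e^{-u}z\in\mathcal B$. Use (H3) and average over $0\le u\le\lambda^{-3}$:

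$$
\mathbb P(z\in\mathcal B)\le CN\lambda^{-3}+\mathbb E\min\{1,\ 2\lambda^3|\mathcal B|/z\}\longrightarrow0.
$$

The running maximum is at least $e^{2M(\lambda)-O(\lambda^{0.72})}$ by (D5). This proves Theorem 1(b).

*e. Position of the beam.* Fix $\varepsilon>0$. By the compactness and uniqueness shown in Appendix B, the gap

$$
M(\lambda)-\max\Big\{0,\ \sup_{b\le\lambda,\ |x-\xi(\lambda)|\ge\varepsilon\lambda^2}F_b(x)\Big\}
$$

is almost surely positive. Divided by $\lambda$, it has a law independent of $\lambda$.

Combine (D4), Theorem 1(b), and paragraph a. With probability tending to one, the fraction of power on $|n-\xi(\lambda)|\ge\varepsilon\lambda^2$ is at most $e^{-\lambda^{0.9}}$, even with the weight $1+n^2$. This proves Theorem 1(c).

*f. Participation ratio.* Since $M(0^+)=0<M(\lambda)$, the variable

$$
\lambda^{-1}\Big\{M(\lambda)-\sup_{b\le\lambda}[M(b)-b]\Big\}
$$

is positive, and its law does not depend on $\lambda$. For small $\delta>0$ it exceeds $3\delta$ with probability close to one. Equation (D4) with $l=1$ and Theorem 1(b) then show that the beam is nearly a zero mode:

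$$
|t_{L,n}\psi_{n+1}+t_{R,n-1}\psi_{n-1}|\le e^{-2\delta\lambda}\|\psi\|,\qquad|n|\le N/2.\tag{D6}
$$

Exact zero modes have modulus proportional to $e^{X_n+V_n}$ on even sites and to $e^{X_n-V_n}$ on odd sites.

Choose $A$ large and then $\varepsilon$ small. Consider the finitely many windows $[j\varepsilon\lambda^2,(j+3)\varepsilon\lambda^2]$ that meet $[-A\lambda^2,A\lambda^2]$. For large $\lambda$, the following hold with probability close to one:

- One window contains all but a vanishing fraction of the power, by paragraph e.
- The walks $X_n\pm V_n$ oscillate by at most $\delta\lambda$ on each window, by (3) and continuity of Brownian motion.
- All couplings in the windows exceed $\lambda^{-C}$, by (H1).

Solve the recursion (D6) across the dominant window. It gives $\|\psi-\chi\|=o(\|\psi\|)$, where $\chi$ is a combination of the two zero modes restricted to that window.

It remains to bound $\Sigma=\sum_{j=0}^{\ell}e^{2(S_j-\max S)}$, where $S$ is either centered sublattice walk on a fixed window. A centered walk with finite positive variance stays at most $y\ge0$ above its starting point for $j$ steps with probability at most $C(1+y)/\sqrt{j+1}$ [19]. Applying this on both sides of $j$ gives

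$$
\mathbb P(\max S-S_j\le y)\le\frac{C(1+y)^2}{\sqrt{(j+1)(\ell-j+1)}}.
$$

Summing over $j$ and integrating against $2e^{-2y}dy$ yields $\mathbb E\Sigma\le C$, uniformly in $\ell$.

A union bound over the windows and the two sublattices shows that $\|\chi\|^2/\max_n|\chi_n|^2$ is bounded in probability. The same then holds for $\psi$. The participation ratio is at most $(\|\psi\|/\max_n|\psi_n|)^4$, which proves Theorem 1(d). ∎
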